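\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ubd}{\overline{\dim}_B}

\begin{document}
\title[Rational points in affine copies of Cantor sets]{Rational points in affine copies of Cantor sets with rational or real digits}
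\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $q\ge3$ and a finite set $A\subset\R$, let $K(q,A)$ be the set of all sums $\sum_{i\ge1}a_iq^{-i}$ with $a_i\in A$, and let $D_p=\Z[1/p]$. Suppose that $s=\dim_HK(q,A)<1$ and $\gcd(p,q)=1$. Kong, Li and Wang proved that $D_p\cap K(q,A)$ is finite when $A\subset\Q$. In this case we bound $\#\big((rD_p+\alpha)\cap K(q,A)\big)$ uniformly in $\alpha\in\R$ whenever $r$ is rational or has a $q$-ary expansion of positive entropy. For $r=1$ our bound has the optimal exponent. This confirms a conjecture of Jiang, Kong, Li and Wang for all $r$ outside an explicit set of packing dimension zero. We then allow arbitrary real digits, with no separation or Diophantine condition. For each $\alpha$ the intersection is finite for all $r$ outside a set of packing dimension zero, and the exceptional pairs $(r,\alpha)$ form a set of packing dimension at most $s$.
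\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cantor sets with rational digits}

We write $\N=\{1,2,\ldots\}$ and $\N_{\ge k}=\{k,k+1,\ldots\}$. The Hausdorff, packing and upper box dimensions are denoted by $\dim_H$, $\dim_P$ and $\ubd$. Put $\T=\R/\Z$ and $e(x)=e^{2\pi\mathrm ix}$.

Fix $q\in\N_{\ge3}$ and let $\Sigma=\{0,1,\ldots,q-1\}$. All logarithms and entropies are taken to base $q$. For a finite set $A\subset\R$ with $\#A\ge2$ and for $p\in\N_{\ge2}$, define
\[
K(q,A)=\bigg\{\sum_{i=1}^\infty\frac{a_i}{q^i}:a_i\in A\bigg\},\qquad D_p=\bigcup_{n=1}^\infty p^{-n}\Z .
\]

Wall \cite{Wall} determined the points of $D_{10}$ in the middle-third Cantor set. Following work of Nagy \cite{Nagy} and Bloshchitsyn \cite{Blo}, Schleischitz \cite{Sch} proved that $D_p\cap K(q,A)$ is finite if $A\subsetneq\Sigma$ and $\gcd(p,q)=1$; see \cite{Shp,LLW,Kom} for refinements. Under the same assumptions, Jiang, Kong, Li and Wang \cite[Theorem 1.2]{JKLW} obtained
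\begin{equation}\label{eq:conj}
\#\big((rD_p+\alpha)\cap K(q,A)\big)<+\infty
\end{equation}
for all $r\in\Q$ and $\alpha\in\R$. They conjectured that \eqref{eq:conj} holds for irrational $r$ as well \cite[Conjecture 1.3]{JKLW}. Kong, Li and Wang \cite[Theorem 1.1]{KLW} extended the theorem of Schleischitz to all $A\subset\Q$ with $\dim_HK(q,A)<1$. For $r=1$ they also bounded \eqref{eq:conj} uniformly in $\alpha$, provided that $\#(A-A)<q$ \cite[Theorem 1.4]{KLW}. This proviso excludes the middle-third Cantor set.

Our first result contains these finiteness theorems, needs no assumption on $A-A$, and applies to irrational dilations. For $r\in\R$ let $P_r(n)$ be the number of different blocks of length $n$ in the $q$-ary expansion of the fractional part of $r$. Set
\[
h_q(r)=\lim_{n\to\infty}\frac{\log P_r(n)}n,\qquad Z_q=\{r\in\R\setminus\Q:h_q(r)=0\}.
\]

\begin{theorem}\label{thm:rational}
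For $q\in\N_{\ge3}$ and a finite set $A\subset\Q$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\dim_HK(q,A)<1$;
\item $K(q,A)$ has empty interior;
\item for every $p\in\N_{\ge2}$ with $\gcd(p,q)=1$ and every $r\in\R\setminus Z_q$,
\[
\sup_{\alpha\in\R}\#\big((rD_p+\alpha)\cap K(q,A)\big)<+\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rational}
\begin{enumerate}[(i)]
\item The set $Z_q$ depends neither on $A$ nor on $p$, and $\dim_PZ_q=0$. Indeed, for each $\ep>0$ it is covered by the countably many sets $\Z+K(q^n,W)$ with $W\subset\Z$ and $\#W\le q^{\ep n}$.
\item If $h_q(r)>0$, we prove (iii) with $D_p$ replaced by any additive group $G\subset\Q$ such that
\begin{equation}\label{eq:G}
\bigcap_{n=1}^\infty q^nG=\{0\}.
\end{equation}
An example is the group $G_q$ of \emph{all} fractions with denominator coprime to $q$.
\item The equivalence of (i) and (ii) is part of \cite[Theorem 1.1]{KLW}, and (iii) implies (ii) by the density of $D_p$. The new implication is from (i) to (iii).
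\end{enumerate}
\end{remark}

For $r=1$ we determine how fast the bound can grow with $p$. Let $d$ be the least positive integer such that $q^d-1$ is divisible by every prime factor of $p$, and by $4$ if $p$ is even. Let $Q_p$ be the largest divisor of $q^d-1$ all of whose prime factors divide $p$.

\begin{theorem}\label{thm:sharp}
Let $A\subset\Q$ be finite with $s=\dim_HK(q,A)<1$. There is a constant $C=C(q,A)$ such that for every $p\in\N_{\ge2}$ with $\gcd(p,q)=1$,
\[
\sup_{\alpha\in\R}\#\big((D_p+\alpha)\cap K(q,A)\big)\le C\,Q_p^{\,s}.
\]
The exponent is optimal: for $p=q^{2n}-1$ we have $Q_p\le p$, and the supremum is at least $p^s/C$.
\end{theorem}

\subsection{Cantor sets with real digits}

When $A\subset\Q$, a multiple of $K(q,A)$ projects to a proper closed subset of $\T$ that is invariant under multiplication by $q$. For real digits this structure is lost, and the weak separation property used in \cite{KLW} may fail. Our second main result covers all finite digit sets of dimension less than one.

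\begin{theorem}\label{thm:real}
Let $q\in\N_{\ge3}$ and let $A\subset\R$ be finite with $s=\dim_HK(q,A)<1$. Let $G\subset\R$ be a countable additive group satisfying \eqref{eq:G}, for instance $G=D_p$ with $\gcd(p,q)=1$. Write
\[
\mathcal B=\big\{(r,\alpha)\in\R^2:(rG+\alpha)\cap K(q,A)\text{ is infinite}\big\}.
\]
Then
\begin{enumerate}[{\rm(i)}]
\item $\dim_P\{r:(r,\alpha)\in\mathcal B\}=0$ for every $\alpha\in\R$;
\item $\dim_P\mathcal B\le s$. In particular, for Lebesgue almost every $r$, the set $(rG+\alpha)\cap K(q,A)$ is finite for all $\alpha\in\R$.
\end{enumerate}
\end{theorem}

The trivial bounds in (i) and (ii) are $s$ and $2s$. Taking $G=G_q$ in (i), we see that for all $\lambda$ outside a set of packing dimension zero, $D_p\cap K(q,\lambda A)$ is finite for every $p$ coprime to $q$. Since $\#\big((rG+\alpha)\cap K(q,A)\big)\le\#\big(rG\cap K(q,A-A)\big)$, we also get a uniform bound for real digits.

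\begin{corollary}
Let $G$ be as in Theorem \ref{thm:real}, and let $A\subset\R$ be finite with $\dim_HK(q,A-A)<1$. Then $\sup_{\alpha}\#\big((rG+\alpha)\cap K(q,A)\big)<+\infty$ for all $r$ outside a set of packing dimension zero.
\end{corollary}

We do not prove the conjecture of \cite{JKLW} for $r\in Z_q$. The next proposition shows what such a proof would entail. Call an integer \emph{$g$-lacunary} if it equals $q^{n_0}+q^{n_1}+\cdots+q^{n_k}$ with $k\ge1$, $n_0=0$ and $n_{j+1}-n_j\ge g$ for all $j$.

\begin{proposition}\label{prop:lacunary}
Suppose that for every $g\in\N$ the group $G\subset\R$ contains the reciprocal of a $g$-lacunary integer, and let $K=K(q,\{0,1\})$. Then there are a set $R$ of continuum cardinality and a set $K'\ni0$ with $\dim_HK'=\dim_HK$ such that $(rG+\alpha)\cap K$ is infinite for all $(r,\alpha)\in R\times K'$.
\end{proposition}

The group $G_q$ contains $1/(q^g+1)$. So the set in Theorem \ref{thm:real} (i) can be uncountable, and the bound in (ii) is attained. Now take $q=3$ and $G=D_2$. If \eqref{eq:conj} holds with $\alpha=0$ for all but countably many $r$, then for some $g$ no power of $2$ is $g$-lacunary. This is a weak form of the open conjecture of Erd\H{o}s that every large power of $2$ has a ternary digit $2$ (see \cite{Lag,Yu}), and we know no proof of it. The following question may be more accessible.

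\medskip\noindent
\textbf{Question:} In Theorem \ref{thm:real}, does the projection of $\mathcal B$ to the $r$-axis always have dimension zero?
\medskip

Section \ref{sec:rational} proves Theorem \ref{thm:sharp}. Section \ref{sec:entropy} develops the entropy tools, including a projection theorem that needs no separation condition. Theorems \ref{thm:rational} and \ref{thm:real} are proved in Sections \ref{sec:irrational} and \ref{sec:real}, and Proposition \ref{prop:lacunary} at the end of Section \ref{sec:real}.

\section{A uniform bound for $(D_p+\alpha)\cap K(q,A)$ with $A\subset\Q$}\label{sec:rational}

In this section we prove Theorem \ref{thm:sharp}. The first lemma is a version of the second moment argument of Alon and Peres \cite{AP}.

\begin{lemma}\label{lem:gap}
Let $J\in\N$, and let $y_1,\ldots,y_k$ be random points of $\T$. Suppose that almost surely some open arc of length $1/J$ contains none of them. If
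\[
\big|\E\, e\big(j(y_a-y_b)\big)\big|\le\frac1{128J^2}\qquad\text{for all }a\ne b\text{ and }1\le j\le4J^2,
\]
then $k\le128J^2$.
\end{lemma}

\begin{proof}
The function $f(x)=2J\max\{0,1-2J|x|\}$ on $[-1/2,1/2]$ has $\widehat f(0)=1$ and $|\widehat f(j)|\le\min\{1,J^2/j^2\}$ for $j\neq0$. If $y$ is the centre of an empty arc, then $\sum_af(y_a-y)=0$. With $S_j=\sum_ae(jy_a)$, this gives
\[
k\le\sum_{j\ne0}\min\{1,J^2/j^2\}\,|S_j|.
\]
The terms with $|j|>4J^2$ contribute at most $k/2$. For the other terms $\E|S_j|^2\le k+k^2/(128J^2)$, and the weights add up to at most $4J$. Hence $k^2/4\le16J^2k+k^2/8$.
\end{proof}

Let $A\subset\Q$ with $s=\dim_HK(q,A)<1$, and choose $N\in\N$ with $NA\subset\Z$. The image of $NK(q,A)$ in $\T$ is a compact null set, and multiplication by $q$ maps it into itself. Fix $J\in\N$ such that it misses an open arc of length $1/J$. Then for $X\subset\R$, $\alpha\in\R$ and $n\ge0$,
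\begin{equation}\label{eq:arc}
X+\alpha\subset K(q,A)\quad\Longrightarrow\quad Nq^nX\bmod1\ \text{ misses an open arc of length }1/J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $K=K(q,A)$ and $Q=Q_p$. Let $X\subset D_p$ be finite with $X+\alpha\subset K$, and choose $m$ with $X\subset p^{-m}\Z$. For each prime $\ell\mid p$, lifting the exponent gives $v_\ell(q^{dn}-1)=v_\ell(Q)+v_\ell(n)$, where $v_\ell$ is the $\ell$-adic valuation. So $q^d$ has order $p^m$ modulo $Qp^m$, and its powers are exactly the residues $1+Qv$ with $0\le v<p^m$. If $n$ is uniformly distributed on $\{0,\ldots,p^m-1\}$, it follows that for $x,x'\in X$ and $j\in\Z$,
\[
\E\,e\big(jNq^{dn}(x-x')\big)=0\qquad\text{unless }jNQ(x-x')\in\Z.
\]
Put $M=N\cdot(4J^2)!$. By \eqref{eq:arc} and Lemma \ref{lem:gap}, the set $X$ meets at most $128J^2$ cosets of $(MQ)^{-1}\Z$.

The set $K$ is Ahlfors $s$-regular, by \cite[Lemma 2.2]{KLW} and \cite[Theorem 2.1]{FHOR}. Thus there is $C_0$ such that for $0<\delta\le1$ every $\delta$-separated subset of $K$ has at most $C_0\delta^{-s}$ points. Therefore $\#X\le128J^2C_0(MQ)^s$.

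Now let $p=q^{2n}-1$. Then $d\le2n$, so $Q_p\le p$. Put $A'=A+qA+\cdots+q^{2n-1}A$. Since $K=K(q^{2n},A')$, we have $\#A'\ge q^{2ns}$ and $A'/p\subset K$. The set $A'/p$ meets at most $N$ cosets of $D_p$. One of these cosets therefore contains at least $p^s/N$ points of $K$.
\end{proof}

\section{Entropy dimension of stationary $q$-ary expansions}\label{sec:entropy}

The goal of this section is Proposition \ref{prop:projection}. We use standard facts on Shannon and Kolmogorov--Sinai entropy freely.

For bounded random vectors $X,Y$ and a $\sigma$-algebra $\F$, write
\[
H_n(X)=H(\fl{q^nX}),\quad H_n(X\mid Y)=H(\fl{q^nX}\mid\fl{q^nY}),\quad H_n(X\mid\F)=H(\fl{q^nX}\mid\F).
\]
Integer parts $\fl X$ and fractional parts $\{X\}$ are taken coordinatewise. If one variable determines another up to $C$ choices, the corresponding conditional entropy is at most $\log C$. This is the source of the bounded error terms below.

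A \emph{system} is an invertible measure-preserving map $T$ of a standard probability space $(\Omega,\mu)$. A bounded random vector $X$ on a system is called \emph{$q$-ary} if $a_1=qX-X\circ T$ takes finitely many values. Its \emph{digits} are $a_n=a_1\circ T^{n-1}$, $n\in\Z$, and
\begin{equation}\label{eq:digits}
q^nX=\lambda_n+X\circ T^n,\qquad\text{where }\lambda_n=\sum_{j=1}^na_jq^{n-j}.
\end{equation}
Tuples and linear images of $q$-ary vectors are $q$-ary. We call $X$ \emph{integral} if $a_1$ has integer coordinates. In that case $\{X\}$ is also integral, its digits are the usual $q$-ary digits, and $X-\{X\}$ takes finitely many values.

A \emph{filtration} for $X$ is an increasing sequence of $\sigma$-algebras $\F_n=T^{-n}\F_0$, $n\in\Z$, such that $a_n$ is $\F_n$-measurable. In the \emph{natural} filtration, $\F_n$ is generated by the $a_j$ with $j\le n$.

The semicontinuity in the next lemma is proved by the method of Hochman and Shmerkin \cite{HS}.

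\begin{lemma}\label{lem:dim}
Let $X$ be a $q$-ary vector in $\R^l$, with natural filtration $(\F_n)$.
\begin{enumerate}[{\rm(i)}]
\item The limit $\dim X=\lim_nH_n(X)/n$ exists, and it is the average of its values over the ergodic components of $\mu$.
\item For $\ell\in\R^l$ we have $\dim(\ell\cdot X)=\lim_nH_n(\ell\cdot X\mid\F_0)/n$. This is a lower semicontinuous function of $\ell$.
\item If $X$ is integral, then $\cN=\{\ell\in\R^l:\dim(\ell\cdot X)=0\}$ is a subspace spanned by integer vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a linear image of $X$. Given $\F_n$, the vector $q^nY$ is a translate of $Y\circ T^n$. Hence
\[
H_{n+L}(Y\mid\F_0)-H_n(Y\mid\F_0)\ge H_{n+L}(Y\mid\F_n)-H_n(Y\mid\F_n)\ge H_L(Y\mid\F_0)-C,
\]
where $C$ depends only on the number of coordinates of $Y$ and a bound for them. By superadditivity,
\begin{equation}\label{eq:sup}
\lim_{n\to\infty}\frac{H_n(Y\mid\F_0)}n=\sup_L\frac{H_L(Y\mid\F_0)-C}L.
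\end{equation}
The digits $a_1,\ldots,a_n$ determine $\fl{q^nY}$ up to boundedly many choices. Their mutual information with $\F_0$ is $o(n)$, and so is their mutual information with the invariant $\sigma$-algebra. So conditioning on either $\sigma$-algebra changes $H_n(Y)$ by $o(n)$. This proves (i) and the formula in (ii). Moving $\ell$ by at most $q^{-L}$ changes $H_L(\ell\cdot X\mid\F_0)$ by $O(1)$, so \eqref{eq:sup} gives the semicontinuity.

For (iii), note that $\dim(\ell\cdot X)$ is subadditive in $\ell$ and is unchanged when $\ell$ is multiplied by a nonzero scalar. So $\cN$ is a subspace, and $\dim(\ell\cdot X)$ depends only on $\ell$ modulo $\cN$. By (ii) and compactness of the unit sphere of $\cN^\perp$, there is $c>0$ with $\dim(\ell\cdot X)\ge c$ for all $\ell\notin\cN$.

Let $\ell\in\cN$. Dirichlet's theorem gives integers $1\le m_n\le q^{ln}$ and vectors $\xi_n\in\Z^l$ with $|m_n\ell-\xi_n|_\infty\le q^{-n}$. Then $\fl{q^{(l+1)n}\ell\cdot X}$ determines the first $n$ digits of $\{\xi_n\cdot X\}$ up to boundedly many choices. These digits form a stationary process of entropy $\dim(\xi_n\cdot X)$. Thus
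\[
n\dim(\xi_n\cdot X)\le H_n(\{\xi_n\cdot X\})\le H_{(l+1)n}(\ell\cdot X)+O(1)=o(n).
\]
So $\xi_n\in\cN$ for large $n$. Since $\xi_n/m_n\to\ell$, (iii) follows.
\end{proof}

For $q$-ary vectors $X,Y$ and a sequence $\bb=(b_i)$ of $q$-ary variables, define
\[
\dim(X\mid Y)=\dim(X,Y)-\dim Y,\qquad\dim(X\mid\bb)=\lim_{m\to\infty}\dim(X\mid b_1,\ldots,b_m).
\]
These quantities inherit the chain rule and monotonicity from conditional entropy. They are averages over ergodic components, and they do not change if we add finitely valued vectors to their arguments. Moreover, $\dim(Y\mid X)=0$ when $Y$ is a linear image of $X$.

\begin{lemma}\label{lem:hyperplane}
Let $X$ be a $q$-ary vector in $\R^l$ on an ergodic system, and let $(\F_n)$ be a filtration for $X$. Suppose that $\liminf_nH_n(\ell\cdot X\mid\F_0)/n>0$ for all $\ell\ne0$. Then, almost surely, the conditional law $\eta$ of $X$ given $\F_0$ vanishes on every affine hyperplane.
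\end{lemma}

\begin{proof}
Suppose not. Let $k<l$ be minimal such that, with positive probability, $\eta$ charges an affine $k$-plane. Almost surely, distinct charged $k$-planes meet in $\eta$-null sets. So there are countably many of them, and they can be listed $\F_0$-measurably as $S_1,S_2,\ldots$. On a set $\Omega_0$ of positive measure $X$ lies in some $S_j$, which is almost surely unique. On $\Omega_0$, let $V$ be the linear subspace parallel to this plane.

Almost surely on $\{X\in S_j\}$ we have $\mu(X\in S_j\mid\F_1)>0$. This says that $\eta\circ T$ charges the plane $qS_j-a_1$, which contains $X\circ T$. Hence $T\Omega_0\subset\Omega_0$ and $V\circ T=V$ on $\Omega_0$, up to null sets. By ergodicity $\mu(\Omega_0)=1$ and $V$ is constant. For $0\ne\ell\in V^\perp$, the conditional law of $\ell\cdot X$ is then purely atomic. So $H_n(\ell\cdot X\mid\F_0)=o(n)$, a contradiction.
\end{proof}

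The next lemma concerns the growth of entropy under repeated addition, as in Lindenstrauss, Meiri and Peres \cite{LMP}. Following Hochman \cite{Hoc}, we apply the central limit theorem at each scale. Our summands are independent only up to an error $o(n)$ in entropy.

\begin{lemma}\label{lem:sum}
Let $\gamma$ be a $q$-ary vector in $\R^l$ on an ergodic system, with $\dim(\ell\cdot\gamma)>0$ for all $\ell\ne0$. For every $0<\ep<1/3$ there is $k\in\N$ with the following property. If $\gamma_1,\ldots,\gamma_k$ are $q$-ary vectors on any system, each distributed as $\gamma$, and $\dim(\gamma_1,\ldots,\gamma_k)=k\dim\gamma$, then
\[
\dim(\gamma_1+\cdots+\gamma_k)\ge(1-3\ep)(l-\ep).
\]
\end{lemma}

\begin{proof}
Let $\nu_{n,z}$ be the law of $\{q^n\gamma\}$ given $\fl{q^n\gamma}=z$. Call $z$ \emph{$n$-bad} if the covariance matrix of $\nu_{n,z}$ has an eigenvalue less than $c$, where $c>0$ is to be chosen. For such $z$, Chebyshev's inequality shows that a slab of width $2\sqrt{2c}$ carries at least half of $\nu_{n,z}$.

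Let $\eta$ be the law of $\gamma$ given $\F_0$, for the natural filtration. Given $\F_n$, the law of $q^n\gamma$ is a translate of $\eta\circ T^n$, and $\fl{q^n\gamma}$ takes at most $C$ values, with $C$ independent of $n$. Hence
\[
\mu\big(\fl{q^n\gamma}\text{ is $n$-bad}\big)\le2C\,\E\sup_S\eta(S),
\]
where $S$ runs over the slabs of width $2\sqrt{2c}$. By Lemmas \ref{lem:dim} (ii) and \ref{lem:hyperplane} and compactness, the right side tends to $0$ with $c$. Fix $c$ so that it is at most $\ep$.

For a random vector $Y$ with law $\nu$, put $\Phi_L(\nu)=H(\fl{q^{L+1}Y}\mid\fl{q^LY})\in[0,l]$. This functional is invariant under translation by $\Z^l$, and it is weakly continuous at absolutely continuous laws. Let $\mathcal G$ be the set of Gaussian laws whose covariance has all eigenvalues in $[c/2,l]$. It is compact modulo $\Z^l$, and $\Phi_L\to l$ uniformly on $\mathcal G$. So we can fix $L$ and $\delta>0$ such that $\Phi_L>l-\ep$ within Prokhorov distance $4\delta$ of $\mathcal G$.

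By the Lindeberg--Feller theorem, we can choose $k=q^{2\kappa}$ with the following property. For any independent $Y_1,\ldots,Y_k\in[0,1]^l$, the law of $q^{-\kappa}\sum_jY_j$ is within $\delta$ of the Gaussian with the same mean and covariance. Finally, choose $M$ with $\sqrt{l}\,q^{\kappa-M}<\delta$.

Now let $\gamma_1,\ldots,\gamma_k$ be as in the statement. Put $S=\sum_j\gamma_j$, $z_n^j=\fl{q^n\gamma_j}$ and $\mathbf z_n=(z_n^1,\ldots,z_n^k)$. By assumption,
\[
\Delta_n:=\sum_jH(z^j_n)-H(\mathbf z_n)=o(n).
\]
The difference $\Delta_{n+M}-\Delta_n$ is the expected relative entropy of the law of $\mathbf z_{n+M}$ given $\mathbf z_n$, with respect to the product of the laws of $z^j_{n+M}$ given $z^j_n$. It is therefore nonnegative, and it tends to $0$ along a set of $n$ of density one. By Pinsker's and Markov's inequalities, for large $n$ in this set the following both hold with probability at least $1-3\ep$:
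\begin{itemize}
\item the two laws just compared are within $\delta$ in total variation;
\item at most half of the $z_n^j$ are $n$-bad.
\end{itemize}
We have
\[
q^{n-\kappa}S=q^{-\kappa}\sum_jz_n^j+q^{-\kappa}\sum_j\{q^n\gamma_j\},
\]
and rounding each fractional part to $M$ digits moves this vector by less than $\delta$. So on the above event, the law of $q^{n-\kappa}S$ given $\mathbf z_n$ is within $4\delta$ of $\mathcal G$. Conditioning on $\mathbf z_n$ can only decrease entropy, whence
\[
H_{n-\kappa+L+1}(S)-H_{n-\kappa+L}(S)\ge(1-3\ep)(l-\ep).
\]
Summing over $n$ completes the proof.
\end{proof}

We pass from finite configurations to invariant measures by averaging over scales, an idea of Furstenberg \cite{Fur}.

\begin{lemma}\label{lem:usc}
Let $\mathcal A\subset\Z^D$ be finite, and let $T$ be the shift on $\mathcal A^\Z$. Put $U=\sum_{n\ge1}a_nq^{-n}$ and $b=PU$, where $P$ is a linear map.
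\begin{enumerate}[{\rm(i)}]
\item The function $\mu\mapsto\dim_\mu(U\mid b)$ is upper semicontinuous on the invariant probability measures.
\item Suppose that $H_N(U\mid b)\ge hN-o(N)$ under probability measures $\sigma_N$, for $N$ in an infinite set. Then $\dim_\mu(U\mid b)\ge h$ for every limit point $\mu$ of $\bar\sigma_N=\frac1N\sum_{n=0}^{N-1}T^n\sigma_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\lambda_n$ as in \eqref{eq:digits}, put $F_n(\sigma)=H_\sigma(\lambda_n\mid\fl{P\lambda_n})$. This function is continuous and concave in $\sigma$. Since $\lambda_n\in\Z^D$, it differs from $H_n(U\mid b)$ by $O(1)$.

We have $\lambda_{n+L}=q^L\lambda_n+\lambda_L\circ T^n$. Up to boundedly many choices, $\fl{P\lambda_{n+L}}$ determines $\fl{P\lambda_n}$, and together with $\lambda_n$ it determines $\fl{P\lambda_L\circ T^n}$. The chain rule gives
\[
F_{n+L}(\sigma)\le F_n(\sigma)+F_L(T^n\sigma)+C.
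\]
So $\dim_\mu(U\mid b)=\inf_L(F_L(\mu)+C)/L$ for invariant $\mu$, which proves (i). Iterate the inequality along each residue class modulo $L$ and average over the classes. By concavity,
\[
F_N(\sigma_N)\le\frac NL\big(F_L(\bar\sigma_N)+C\big)+O(L).
\]
Letting $N\to\infty$ gives $h\le(F_L(\mu)+C)/L$ for every $L$, which proves (ii).
\end{proof}

We can now prove the projection theorem. For $l=1$, related results are due to Hochman \cite{Hoc} and Rapaport \cite{Rap} for independent digits, and to Jordan and Rapaport \cite{JR} for ergodic digits under exponential separation. The use of conditionally independent copies is borrowed from the entropy form of the Balog--Szemer\'edi--Gowers lemma \cite{Tao}.

\begin{proposition}\label{prop:projection}
Let $U$ be an integral $q$-ary vector in $\R^D$ on an ergodic system. Let $P$ be a real $l\times D$ matrix, and put $b=PU$. Suppose that the rows of $P$ are linearly independent modulo the real span of
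\[
\Xi=\{\xi\in\Z^D:\dim(\xi\cdot U\mid b)=0\}.
\]
Then $\dim b=l$.
\end{proposition}

\begin{proof}
Replacing $U$ by $\{U\}$, we may assume that $\mu$ is an ergodic measure on $\Omega=(\Sigma^D)^\Z$ and that $U$ has digit sequence $\omega\in\Omega$. Put $h=\dim(U\mid b)$. On $\Omega\times\Omega$ we mark the variables of the second factor with a prime, and set $\gamma=b'-b$.

Let $\sigma_N$ be the coupling of two copies of $\mu$ which have the same value of $\fl{q^Nb}$ and are conditionally independent given this value. Under $\sigma_N$ we have $|\gamma|_\infty\le q^{-N}$, so
\[
H_N(U,U'\mid\gamma)=H_N(b)+2H_N(U\mid b)+O(1)=N(\dim U+h)+o(N).
\]
By Lemma \ref{lem:usc} (ii) and ergodic decomposition, there is an ergodic self-joining $\rho$ of $\mu$ with $\dim(U,U'\mid\gamma)\ge\dim U+h$. On the other hand,
\[
\dim(U,U'\mid\gamma)=\dim(U\mid\gamma)+\dim(U'\mid U,b').
\]
The two terms on the right are at most $\dim U$ and $h$, respectively. So both bounds are attained under $\rho$, that is,
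\begin{equation}\label{eq:joining}
\dim(\gamma\mid U)=\dim\gamma,\qquad\dim(U'\mid U,b')=h.
\end{equation}

We claim that $\dim(\ell\cdot\gamma)>0$ for all $\ell\ne0$. If $\xi\in\Z^D$ and $\dim(\xi\cdot(U'-U))=0$, then \eqref{eq:joining} gives
\[
h=\dim(U'\mid U,b')\le\dim(U'\mid\xi\cdot U',b')=h-\dim(\xi\cdot U\mid b),
\]
so $\xi\in\Xi$. Now suppose that $\dim(\ell\cdot\gamma)=0$. By Lemma \ref{lem:dim} (iii), applied to $U'-U$, the vector $P^{\mathsf T}\ell$ lies in the span of $\Xi$. The hypothesis forces $\ell=0$, as claimed.

Take $\ep$ and $k$ as in Lemma \ref{lem:sum}. Let $(\omega^0,\ldots,\omega^k)\in\Omega^{k+1}$ be the Markov chain in which each consecutive pair has law $\rho$. Its law is shift invariant. Let $U^j,b^j$ be the corresponding vectors, and put $\gamma_j=b^j-b^{j-1}$. By the Abramov--Rokhlin formula,
\[
H(\omega'_1,\ldots,\omega'_n\mid\omega_1,\ldots,\omega_n)-H(\omega'_1,\ldots,\omega'_n\mid\omega)=o(n).
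\]
Combining this with the Markov property and \eqref{eq:joining}, we get
\[
H(\fl{q^n\gamma_j}\mid\omega^0,\ldots,\omega^{j-1})=H(\fl{q^n\gamma}\mid\omega)=H_n(\gamma\mid U)+o(n)=n\dim\gamma+o(n).
\]
Summing over $j$ yields
\[
\dim(\gamma_1,\ldots,\gamma_k\mid U^0)=\dim(\gamma_1,\ldots,\gamma_k)=k\dim\gamma.
\]
In particular $S=\gamma_1+\cdots+\gamma_k=b^k-b^0$ satisfies $\dim(S\mid U^0)=\dim S$. By Lemma \ref{lem:sum},
\[
\dim b\ge\dim(b^k\mid U^0)=\dim S\ge(1-3\ep)(l-\ep).
\]
Letting $\ep\to0$ completes the proof.
\end{proof}

\section{Irrational dilations for $A\subset\Q$}\label{sec:irrational}

In this section we prove Theorem \ref{thm:rational}. A sequence $(x_i)$ in $\R^l$ is called \emph{sparse} if there are $k\ge0$, fixed vectors $\theta_1,\ldots,\theta_k\in\R^l$ and integers $n_j(i)$ such that
\begin{equation}\label{eq:sparse}
x_i=\sum_{j=1}^kq^{n_j(i)}\theta_j\qquad\text{for all }i.
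\end{equation}
Sums and linear images of sparse sequences are sparse.

\begin{lemma}\label{lem:group}
If an additive group $G\subset\R$ satisfies \eqref{eq:G}, then no bounded sequence of distinct elements of $G$ is sparse.
\end{lemma}

\begin{proof}
Suppose that such a sequence satisfies \eqref{eq:sparse}. Apply a $\Q$-linear projection of $\R$ onto the rational span of $G$. We may then assume that there is $M\in\N$ with $M\theta_j\in G$ for all $j$. Pass to a subsequence on which each $n_j(i)-n_{j'}(i)$ is constant or tends to $\pm\infty$. After merging terms and reordering, we have $k\ge1$, all $\theta_j\ne0$, and $n_j(i)-n_{j+1}(i)\to+\infty$. Since the $x_i$ are bounded and distinct, $n_1(i)$ is bounded above and $n_k(i)\to-\infty$.

Put $m_i=\max\{0,-n_{k-1}(i)\}$, or $m_i=0$ if $k=1$. For large $i$, the first $k-1$ terms of $Mq^{m_i}x_i$ lie in $G$. Hence $q^{n_k(i)+m_i}M\theta_k\in G$. As $n_k(i)+m_i\to-\infty$, we get $M\theta_k\in\bigcap_nq^nG$, contrary to \eqref{eq:G}.
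\end{proof}

The following proposition is used here with $l=1$, and in Section \ref{sec:real} in full. Estimating Fourier coefficients by conditioning on the past is an idea familiar from work on Furstenberg's $\times2,\times3$ problem; see Lyons \cite{Lyo} and Hochman \cite{Hoc2}.

\begin{proposition}\label{prop:sparse}
On an ergodic system, let $w$ be an integral $q$-ary vector in $\R^l$, and let $z_1,z_2,\ldots$ be integral $q$-ary variables. Let $\zeta_i\in\R^l$, and put $c_i=z_i-\zeta_i\cdot w$ and $\bc=(c_i)$. Suppose that
\[
\dim(\ell\cdot w\mid\bc)>0\ \text{ for all }\ell\ne0,\qquad\text{and}\qquad\inf_i|\E\,e(z_i)|>0.
\]
Then $(\zeta_i)$ has a sparse subsequence.
\end{proposition}

\begin{proof}
Replacing $w$ by $\{w\}$, we may assume that $w\in[0,1)^l$. Let $\omega_n\in\Sigma^l$ be its digits.

\emph{Step 1: a filtration.} Let $Z=(\omega_n,\,e(c_i)\circ T^n)_{n\le0,\,i\ge1}$, a random point of a compact metric space. Let $\F_n$ be generated by $Z\circ T^n$. Since
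\begin{equation}\label{eq:recursion}
c_i\circ T\equiv qc_i+\zeta_i\cdot\omega_1\pmod1,
\end{equation}
the $\sigma$-algebra $\F_{n+1}$ is generated by $\F_n$ and $\omega_{n+1}$. Thus $H_n(w\mid\F_0)=nH(\omega_1\mid Z)$.

Let $m\le n\le N-m$. By \eqref{eq:recursion}, the data $\omega_1,\ldots,\omega_n$ and $\fl{q^Nc_1},\ldots,\fl{q^Nc_m}$ determine $Z\circ T^n$ up to an error that tends to $0$ as $m\to\infty$, uniformly in $n$ and $N$. The entropy $H(\omega_1\mid Z)$ is an upper semicontinuous function of the law of $(\omega_1,Z)$. Indeed, it is the infimum of $-\E\log\pi(Z,\omega_1)$ over the continuous positive probability kernels $\pi$. So the entropy of $\omega_{n+1}$ given these data is at most $H(\omega_1\mid Z)+\ep_m$, where $\ep_m\to0$. Sum over $n$, then let $N\to\infty$ and $m\to\infty$. This gives $H(\omega_1\mid Z)\ge\dim(w\mid\bc)$.

Each $c_i$ is bounded and is determined modulo $1$ by $\F_0$. Hence for every $m$,
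\[
H_n(\ell\cdot w\mid\F_0)\ge H_n(w\mid\F_0)-H_n(w\mid\ell\cdot w,c_1,\ldots,c_m)-O_m(1).
\]
It follows that for $\ell\neq0$,
\[
\liminf_{n\to\infty}\frac{H_n(\ell\cdot w\mid\F_0)}n\ge\dim(w\mid\bc)-\dim(w\mid\ell\cdot w,\bc)=\dim(\ell\cdot w\mid\bc)>0.
\]
By Lemma \ref{lem:hyperplane}, the law $\eta$ of $w$ given $\F_0$ vanishes on hyperplanes. So, almost surely, $|\widehat\eta(\theta)|<1$ for all $\theta\ne0$. With $\cT=\bigcap_n\F_{-n}$, we conclude that
\[
\psi:=\E\Big(\max_{1\le|\theta|\le q}|\widehat\eta(\theta)|\ \Big|\ \cT\Big)<1\quad\text{almost surely}.
\]

\emph{Step 2: a product inequality.} For $n\ge0$ put $\tau_n=q^nw\circ T^{-n}$. Then $\tau_{n+1}-\tau_n=q^n\omega_{-n}$ is $\F_{-n}$-measurable. So for $x\in\R^l$ the closed subspaces
\[
\cH_n(x)=e(x\cdot\tau_n)\,L^2(\F_{-n})
\]
decrease with $n$. Let $\cH(x)$ be their intersection. The orthogonal projection of the constant $1$ onto $\cH_n(x)$ is
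\[
g_{n,x}=e(x\cdot\tau_n)\,\E\big(e(-x\cdot\tau_n)\mid\F_{-n}\big).
\]
It converges in $L^2$ to some $g_x\in\cH(x)$. Put $\phi_x=|g_x|\le1$. This function is $\cT$-measurable, because $|g_{n,x}|$ is $\F_{-n}$-measurable. We have $|g_{n,qx}|=|g_{n+1,x}|\circ T$. Since $\tau_n-w$ is $\F_0$-measurable, we also have $|g_{n,x}|\le\E(|\widehat\eta(x)|\mid\F_{-n})$. Therefore
\begin{equation}\label{eq:phi}
\phi_{qx}=\phi_x\circ T,\qquad\text{and}\qquad\phi_\theta\le\psi\ \text{ for }1\le|\theta|\le q.
\end{equation}

If $f\in\cH(x)$ is bounded, then $\E(f\mid\F_{-n})=f\,\overline{g_{n,x}}$ directly from the definitions. By reverse martingale convergence,
\begin{equation}\label{eq:tail}
\E(f\mid\cT)=f\,\overline{g_x}.
\end{equation}
Let $x=\theta+\delta$. Taking $f=g_x$, we obtain
\[
\phi_x^2=\E(g_x\mid\cT)=\E(g_x\overline{g_{n,x}}\mid\cT)=\E(g_x\overline{g_\theta}\mid\cT)+\E\big(g_x(\overline{g_{n,x}-g_\theta})\mid\cT\big).
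\]
As $g_x\overline{g_\theta}\in\cH(\delta)$, the first term on the right has modulus $\phi_x\phi_\theta\phi_\delta$ by \eqref{eq:tail}. Dividing by $\phi_x$ where it is positive, we get
\[
\phi_x\le\phi_\theta\phi_\delta+\E\big(|g_{n,x}-g_\theta|\mid\cT\big).
\]
For fixed $n$ we have $g_{n,x}\to g_{n,\theta}$ uniformly as $\delta\to0$. Also $g_{n,\theta}\to g_\theta$ in $L^1$. Thus for each fixed $\theta$,
\begin{equation}\label{eq:product}
\lim_{\delta\to0}\E\,(\phi_{\theta+\delta}-\phi_\theta\phi_\delta)_+=0.
\end{equation}

\emph{Step 3: iteration.} Since $z_i$ is integral,
\[
e(z_i)=e(\zeta_i\cdot\tau_n)\,\big(e(c_i)\circ T^{-n}\big)^{q^n}\qquad\text{for all }n\ge0.
\]
So $e(z_i)\in\cH(\zeta_i)$, and \eqref{eq:tail} gives $|\E\,e(z_i)|\le\E\phi_{\zeta_i}$. Choose $k$ with $\E\psi^k<\inf_i|\E\,e(z_i)|$.

Suppose that $(\zeta_i)$ has no sparse subsequence. Put $\zeta_i^0=\zeta_i$, and define $\zeta_i^j$ for $j=1,\ldots,k$ as follows. By our supposition, $\zeta_i^{j-1}\ne0$ for large $i$. Choose $n_j(i)\in\Z$ with $1\le q^{-n_j(i)}|\zeta_i^{j-1}|<q$. Pass to a subsequence on which $q^{-n_j(i)}\zeta_i^{j-1}$ converges to a vector $\theta_j$, and put $\zeta_i^j=\zeta_i^{j-1}-q^{n_j(i)}\theta_j$. By \eqref{eq:phi} and \eqref{eq:product},
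\[
\phi_{\zeta_i^{j-1}}\le(\psi\circ T^{n_j(i)})\,\phi_{\zeta_i^j}
\]
up to an error which tends to $0$ in $L^1$ as $i\to\infty$. Combining these $k$ estimates with H\"older's inequality gives
\[
|\E\,e(z_i)|\le\E\prod_{j=1}^k\psi\circ T^{n_j(i)}+o(1)\le\E\psi^k+o(1).
\]
This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By Remark \ref{rem:rational} (iii), we assume (i) and prove (iii). The case $r=0$ is trivial. For $r\in\Q\setminus\{0\}$, apply Theorem \ref{thm:sharp} to $A/r$. So let $h_q(r)>0$, and let $G\subset\Q$ be any group satisfying \eqref{eq:G}, such as $D_p$.

Let $\Omega$ be the compact group of homomorphisms $\chi:\Q\to\T$, with the automorphism $T\chi=q\chi$. Let $Y$ be the closure of the forward orbit of the homomorphism $x\mapsto rx\bmod1$. For $x\in\Q$, let $z_x\in[0,1)$ represent $\chi(x)$. This is an integral $q$-ary variable. If $x=a/m$, then $mz_x-az_1\in\Z$, so $z_x-xz_1$ takes finitely many values.

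The map $\chi\mapsto\chi(1)$ sends $Y$ onto the orbit closure of $r$ in $\T$, whose topological entropy is $h_q(r)$. By the variational principle this orbit closure carries an invariant measure of positive entropy. We lift it to $Y$ and take an ergodic component with $\dim z_1>0$. Apply Proposition \ref{prop:sparse} with $w=z_1$, together with Lemma \ref{lem:group}. This shows that $\E\,e(\chi(x_i))\to0$ for every bounded sequence of distinct $x_i\in G$. With $N$ and $J$ as in \eqref{eq:arc}, the set
\[
F=\bigg\{x\in G:\ |rx|\le\operatorname{diam}K(q,A),\ \max_{1\le j\le4J^2}\big|\E\,e(\chi(jNx))\big|>\frac1{128J^2}\bigg\}
\]
is therefore finite. It is symmetric and contains $0$.

Let $X\subset G$ be finite with $rX+\alpha\subset K(q,A)$. By \eqref{eq:arc} and compactness, $\chi(NX)$ misses an open arc of length $1/J$ for every $\chi\in Y$. Take a maximal $X'\subset X$ in which no two distinct points differ by an element of $F$. Lemma \ref{lem:gap} gives $\#X'\le128J^2$, and maximality gives $X\subset X'+F$. Hence $\#X\le128J^2\,\#F$, and this bound does not depend on $\alpha$.
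\end{proof}

\section{Finiteness of the intersection for $A\subset\R$}\label{sec:real}

We now prove Theorem \ref{thm:real}. Write $K=K(q,A)$ and assume $s=\dim_HK<1$. By Falconer \cite{Fal}, the Hausdorff and box dimensions of a self-similar set agree, so $\ubd K=s$.

Let $\vartheta_1,\ldots,\vartheta_d$ be a basis of the additive group generated by $A$, and put $\vartheta=(\vartheta_1,\ldots,\vartheta_d)$. Its coordinates are linearly independent over $\Q$, and $A=\vartheta\cdot\widetilde A$ for a finite set $\widetilde A\subset\Z^d$. Let $\widetilde K\subset\R^d$ be the set of sums $\sum_{n\ge1}a_nq^{-n}$ with $a_n\in\widetilde A$. Then $K=\vartheta\cdot\widetilde K$.

Fix a bounded sequence $(x_i)$ of distinct elements of $G$. Let $T$ be the shift on the compact space
\[
\Omega=\big(\Sigma\times\Sigma\times\widetilde A^{\,\N}\big)^\Z.
\]
The coordinates of $\Omega$ are the digits of integral $q$-ary variables $t,v\in[0,1]$ and integral $q$-ary vectors $u_1,u_2,\ldots\in\widetilde K$. Define
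\[
y_i=\vartheta\cdot u_i\in K,\qquad b_i=y_i-x_it-v,\qquad\bb=(b_i).
\]
Here $t$ and $v$ play the roles of $r$ and $\alpha$. For every invariant measure we have $\dim y_i\le s$.

\begin{lemma}\label{lem:lift}
For every invariant measure on $\Omega$ and every $i$, we have $\dim(u_i\mid y_i)=0$.
\end{lemma}

\begin{proof}
We may assume that the measure is ergodic. If $\dim(u_i\mid y_i)>0$, then the vectors $\xi\in\Z^d$ with $\dim(\xi\cdot u_i\mid y_i)=0$ span a proper rational subspace of $\R^d$. Such a subspace cannot contain $\vartheta$. Proposition \ref{prop:projection} then gives $\dim y_i=1>s$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:zero}
For every invariant measure on $\Omega$, we have $\dim(t\mid\bb)=0$.
\end{proposition}

\begin{proof}
Otherwise $\dim(t\mid\bb)>0$ for some ergodic measure, which we fix. Let $\mathcal V$ be the space of formal finite real linear combinations of $t$, $v$ and the coordinates of the $u_i$. Each element of $\mathcal V$ defines a $q$-ary variable. Put
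\[
\cN=\{f\in\mathcal V:\dim(f\mid\bb)=0\}.
\]
This subspace contains every $b_i$ and does not contain $t$. Let $\cN_0$ be the span of those elements of $\cN$ that have integer coefficients.

We first show that $\mathcal V/\cN$ has finite dimension. Suppose that $y_{i_1},\ldots,y_{i_m}$ are linearly independent modulo $\cN_0$, with $m\ge3$. Consider the combinations $\sum_j\beta_jy_{i_j}$ with $\sum_j\beta_j=\sum_j\beta_jx_{i_j}=0$. They form a space of dimension $m-2$; let $b$ be the vector formed by a basis of it. The coordinates of $b$ are also linear combinations of the $b_i$. So every integer combination $f$ with $\dim(f\mid b)=0$ lies in $\cN_0$. Proposition \ref{prop:projection} therefore applies to $U=(u_{i_1},\ldots,u_{i_m})$ and $b$, and gives
\[
m-2=\dim b\le\dim(y_{i_1},\ldots,y_{i_m})\le ms.
\]
Thus $m\le2/(1-s)$.

Take a maximal family $y_{i_1},\ldots,y_{i_m}$ that is independent modulo $\cN_0$. Let $\mathcal V_1$ be spanned by $\cN_0$, $t$, $v$ and the coordinates of $u_{i_1},\ldots,u_{i_m}$. This subspace is spanned by integer combinations, and it contains every $y_i=\vartheta\cdot u_i$. Since $\vartheta_1,\ldots,\vartheta_d$ are independent over $\Q$, it contains every coordinate of every $u_i$. So $\mathcal V_1=\mathcal V$, and $\mathcal V/\cN$ has finite dimension.

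Choose a basis $w=(w_1,\ldots,w_l)$ of $\mathcal V$ modulo $\cN$ from among $t$, $v$ and the coordinates of the $u_i$, with $w_1=t$. Define linear maps $\zeta_i:\R^d\to\R^l$ by
\[
\xi\cdot u_i-\zeta_i(\xi)\cdot w\in\cN.
\]
Since $b_i\in\cN$, the first coordinate of $\zeta_i(\vartheta)$ equals $x_i$ plus a constant. Moreover, for any sequence $\bc$ in $\cN$,
\begin{equation}\label{eq:nondeg}
\dim(\ell\cdot w\mid\bc)\ge\dim(\ell\cdot w\mid\bb)>0\qquad\text{for all }\ell\ne0.
\end{equation}

Pass to a subsequence on which the laws of $u_i$ modulo $\Z^d$ converge to a measure $\nu$ on $\T^d$. We claim that the vectors $\xi\in\Z^d$ with $\widehat\nu(\xi)\ne0$ span $\R^d$. If not, they are all orthogonal to some nonzero $a\in\Z^d$, and $\nu$ is invariant under translation by $\R a$. Then $\widetilde K+\Z^d$ contains a line parallel to $a$. As $\vartheta\cdot a\ne0$, we get $K+\vartheta\cdot\Z^d=\R$, contrary to $s<1$.

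Hence there is a basis $\xi_1,\ldots,\xi_d\in\Z^d$ of $\R^d$ with $\lim_i|\E\,e(\xi_j\cdot u_i)|>0$ for each $j$. In view of \eqref{eq:nondeg}, we may apply Proposition \ref{prop:sparse} with $z_i=\xi_j\cdot u_i$, for $j=1,\ldots,d$ in turn. This gives a subsequence on which every $(\zeta_i(\xi_j))_i$ is sparse. By linearity $(\zeta_i(\vartheta))_i$ is sparse on this subsequence, and so is $(x_i)$. This contradicts Lemma \ref{lem:group}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $m\ge2$ consider the compact sets
\[
B_m=\{(r,\alpha):rx_i+\alpha\in K\text{ for }1\le i\le m\},\qquad R_m=\{r:(r,0)\in B_m\}.
\]
Let $\mathcal M$ be the compact set of invariant probability measures on $\Omega$. Let $\mathcal M_0\subset\mathcal M$ be the closed subset on which $v=0$ almost surely. By Lemma \ref{lem:lift},
\[
f_m(\mu):=\dim_\mu(t,v\mid b_1,\ldots,b_m)=\dim_\mu(t,v,u_1,\ldots,u_m\mid b_1,\ldots,b_m).
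\]
The first expression decreases with $m$. The second is upper semicontinuous by Lemma \ref{lem:usc} (i). Proposition \ref{prop:zero} gives
\[
\lim_{m\to\infty}f_m(\mu)=\dim_\mu(v\mid t,\bb)\le\dim_\mu y_1\le s,
\]
and this limit vanishes on $\mathcal M_0$. By compactness and semicontinuity,
\begin{equation}\label{eq:max}
\lim_{m\to\infty}\max_{\mathcal M}f_m\le s,\qquad\lim_{m\to\infty}\max_{\mathcal M_0}f_m=0.
\end{equation}

Suppose that $\ubd B_m>h\ge0$. Then there is $z\in\Z^2$ such that, for infinitely many $N$, the set $B_m\cap(z+[0,1)^2)$ meets at least $q^{hN}$ of the $q$-adic squares of side $q^{-N}$. Choose one of its points $(r,\alpha)$ in each such square. For each of these, choose a point of $\Omega$ with $(t,v)=(r,\alpha)-z$ and $y_i=rx_i+\alpha$ for $i\le m$. Let $\sigma_N$ be the uniform measure on the chosen points of $\Omega$. Under $\sigma_N$ the variables $b_1,\ldots,b_m$ are constant, and $H_N(t,v)\ge hN$. So Lemma \ref{lem:usc} (ii) yields $\mu\in\mathcal M$ with $f_m(\mu)\ge h$. If we start from $R_m\times\{0\}$, the same construction gives $\mu\in\mathcal M_0$. Therefore
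\begin{equation}\label{eq:box}
\ubd B_m\le\max_{\mathcal M}f_m,\qquad\ubd R_m\le\max_{\mathcal M_0}f_m.
\end{equation}

Let $\ep>0$ and $(r,\alpha)\in\mathcal B$. Then $r\ne0$, and there is a bounded sequence of distinct $x_i\in G$ with $(r,\alpha)\in\bigcap_mB_m$. By \eqref{eq:max} and \eqref{eq:box}, for large $m$ we have $\ubd B_m\le s+\ep$ and $\ubd R_m\le\ep$. The sets $B_m$ and $R_m$ depend only on a finite subset of the countable group $G$. So $\mathcal B$ is covered by countably many sets of upper box dimension at most $s+\ep$. Likewise, its section at $\alpha=0$ is covered by countably many sets of upper box dimension at most $\ep$. This proves (ii), and (i) for $\alpha=0$. For other $\alpha$, use $K-\alpha=K(q,A-(q-1)\alpha)$.
\end{proof}

We finish with the construction of exceptional dilations. Multiplication without carries is used in a similar way in \cite{Lag,AL}.

\begin{proof}[Proof of Proposition \ref{prop:lacunary}]
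We choose $g_i$-lacunary integers $M_i$ with $1/M_i\in G$ recursively. Let $q^{L_i}$ be the leading term of $M_i$, and put $S_i=L_1+\cdots+L_i$ and $S_0=0$. We require $g_i>iS_{i-1}$. Write
\[
q^{-L_i}M_i=\sum_{n\in\Lambda_i}q^{-n},
\]
where $\{0,L_i\}\subset\Lambda_i\subset\{0,1,\ldots,L_i\}$ and $\Lambda_i$ is $g_i$-separated.

For $I\subset\N$, let $\Lambda_I$ consist of the sums $\sum_{i\in I}n_i$ with $n_i\in\Lambda_i$ and finitely many nonzero terms. If the last differing terms of two such sums have index $i$, then the sums differ by more than $(i-1)S_{i-1}$. So all these sums are distinct. It also follows that, for each $i$, the set $\Lambda_\N$ lies in the sum of $[0,S_i]$ and an $iS_i$-separated set. Hence $\Lambda_\N$ has density zero.

For infinite $I\subset\N$ put
\[
r_I=\frac1q\prod_{i\in I}q^{-L_i}M_i=\sum_{n\in\Lambda_I}q^{-n-1}.
\]
These numbers are distinct because $q\ge3$; let $R$ be the set of them. For each $i\in I$, the number $r_I/M_i=q^{-L_i}r_{I\setminus\{i\}}$ has only the digits $0$ and $1$, and its nonzero digits have positions in $\Lambda_\N+1$.

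Let $K'$ consist of the points of $K$ whose digits vanish on $\Lambda_\N+1$. As this set of positions has density zero, the mass distribution principle gives $\dim_HK'=\dim_HK$. For $\alpha\in K'$, the points $r_I/M_i+\alpha$ with $i\in I$ are distinct and belong to $(r_IG+\alpha)\cap K$.
\end{proof}

\end{document}
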